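\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[The rigidity threshold for crystalline measures]{The rigidity threshold for crystalline measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the density at which crystalline measures stop being rigid. Consider those on $\R$ whose support and spectrum have at most $c|x|+O(1)$ points in the unit interval at $x$. For prescribed nodes the critical value is $c=2$, the density of the Radchenko--Viazovska formula. We show that the threshold is $c=1$ once the nodes are free to move.

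For $c<1$ such a measure is determined by finitely many of its atoms, with no assumption of positivity, integrality or separation. For every $c>1$ there is an infinite-dimensional family of self-dual Fourier quasicrystals, obtained by deforming the summation formula of a Lee--Yang polynomial. We also prove rigidity in every dimension, under growth conditions of optimal order.
\end{abstract}
\maketitle

\section{Introduction}

A Fourier summation formula is an identity
\[
\sum_{\lambda\in\Lambda}a_\lambda\hat f(\lambda)=\sum_{s\in S}b_sf(s),
\]
valid for all Schwartz functions $f$, in which both sets of nodes are discrete. Some of these formulas, like Poisson's, depend on a handful of parameters. Others come in families so large that a classification by finite data is impossible. This paper locates the boundary between the two situations.

\begin{Def}[Crystalline measure]
A tempered distribution $\mu$ on $\R^d$ is a \emph{crystalline measure} if $\mu$ and $\widehat\mu$ are complex measures with locally finite supports. These are called the \emph{support} $\Lambda$ and the \emph{spectrum} $S$ of $\mu$. If $|\mu|$ and $|\widehat\mu|$ are tempered as well, then $\mu$ is a \emph{Fourier quasicrystal} (FQ).
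\end{Def}

The rigid side is best understood for positive integer masses. Kurasov and Sarnak \cite{KS} constructed such FQs on the line from Lee--Yang polynomials, and there are no others \cite{OU,ACV}. Alon and Kummer \cite{AK} showed that the same polynomials account for the periodic hypersurfaces which carry a directional lighthouse measure. The construction was extended to $\R^d$ in \cite{AKKV,LT}, and Wei \cite{Wei} recently proved the converse in every dimension; see also \cite{AK2}. Each of these measures is described by finitely many parameters. For arbitrary masses, the classical works of Bochner--Chandrasekharan \cite{BC} and Kahane--Mandelbrojt \cite{KM} bound the number of independent formulas on prescribed nodes, under assumptions of separation or finite density.

The flexible side appears when the density of the nodes grows. The interpolation formula of Radchenko and Viazovska \cite{RV} produces a crystalline measure from the nodes $\pm\sqrt n$ and any additional pair $\pm x$. These nodes have about $2|x|$ points in the unit interval at $x$. Kulikov, Nazarov and Sodin \cite{KNS} showed that this density is critical for general nodes. If $|\lambda_j|(\lambda_{j+1}-\lambda_j)$ eventually stays below a constant smaller than $\frac12$, there is an interpolation formula, and with it a large supply of crystalline measures. If it stays above a constant larger than $\frac12$, there is no such formula. Our first result is a form of rigidity below this density which allows the nodes to cluster.

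\begin{thm}[Unique continuation]\label{thm: linear}
For $c<2$ and $A\ge1$ there exists $\rho>0$ with the following property. Let $\mu$ be a crystalline measure on $\R$ such that
\begin{equation}\label{eq: class}
|\Lambda\cap[x,x+1)|\le c|x|+A\quad\text{and}\quad|S\cap[x,x+1)|\le c|x|+A\quad\text{for all }x\in\R.
\end{equation}
If $\mu$ vanishes on $[-\rho,\rho]$, then $\mu=0$. In particular, a fixed pair of sets satisfying \eqref{eq: class} carries only a finite-dimensional space of crystalline measures.
\end{thm}

This could suggest that crystalline measures with $c<2$ are exceptional objects. Hecke's theory \cite{Hecke} points in the same direction: for $c<2$, modular forms with nodes $\sqrt{2n/c}$ exist only when $c=2\cos(\pi/m)$. In a classification problem, however, the nodes are unknowns too, and this changes the answer.

\medskip

\textbf{We prove that the threshold is exactly half the Radchenko--Viazovska density. The crystalline measures satisfying \eqref{eq: class} are determined by finitely many parameters if $c<1$, and include infinite-dimensional families of Fourier quasicrystals if $c>1$.}

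\medskip

The factor of two is the one familiar from Gaussian quadrature, where each node contributes a position as well as a weight. The value $c=1$ is the density of the nodes $\sqrt{2n}$, at which Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} interpolate values and first derivatives of radial functions in dimensions $8$ and $24$. Sampling with derivatives is indeed the linearization of our problem. The difficulty is to find a formula to linearize at, with masses so large that tiny displacements of the nodes can imitate derivatives. A Lee--Yang polynomial provides one at every density.

\section{Preliminaries and results}
\subsection{Preliminaries}
We use $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, write $\check f$ for the inverse transform, and write $B_R$ for the closed ball of radius $R$ around the origin. Tempered distributions carry the weak topology. The letter $C$ denotes positive constants which may change from line to line.

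\begin{Def}
For $c>0$ and $A\ge1$, let $\cC(c,A)$ be the set of all crystalline measures on $\R$ that satisfy \eqref{eq: class}.
\end{Def}

The nodes are not fixed in this definition, so $\cC(c,A)$ is not a vector space. The difference of two of its elements lies in $\cC(2c,2A)$.

For a finite set $F\subset\R^d$ and $0<T_1\le T_2$, let $K(F;T_1,T_2)$ be the smallest constant $K$ such that
\[
\sup_{B_{T_2}}|f|\le K\sup_{B_{T_1}}|f|\qquad\text{for all }\ f(\xi)=\sum_{\lambda\in F}c_\lambda e^{\pm2\pi i\langle\lambda,\xi\rangle},
\]
where the sign is fixed and its choice does not matter. Tur\'an's lemma (see \cite{Nazarov}), applied on lines through the origin, gives an absolute constant $C_0$ with
\begin{equation}\label{eq: turan}
K(F;T_1,T_2)\le(C_0T_2/T_1)^{|F|}.
\end{equation}

\subsection{Main result}

\begin{thm}[The threshold]\label{thm: main}\leavevmode
\begin{enumerate}
\item Let $c<1$. For every $A$ there exists $\rho$ such that two elements of $\cC(c,A)$ which agree on $[-\rho,\rho]$ are equal. Moreover, there are test functions $\varphi_1,\ldots,\varphi_N$ such that $\mu\mapsto(\mu(\varphi_1),\ldots,\mu(\varphi_N))$ is injective on $\cC(c,A)$.
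\item Let $c>1$. There exist $A$ and a continuous injective map
\[
[-1,1]^\N\to\cC(c,A),\qquad y\mapsto\mu_y,
\]
such that every $\mu_y$ is a real and even FQ with $\widehat{\mu_y}=\mu_y$. For every $\rho$, two different members of this family agree on $[-\rho,\rho]$.
\end{enumerate}
\end{thm}

Rigidity persists in higher dimensions, and when the support and the spectrum grow at different rates.

\begin{thm}[Other dimensions and growth rates]\label{thm: general}
For every $d$ there exists $c_d>0$ such that the following holds. Consider the crystalline measures on $\R^d$ that satisfy one of the following conditions for all $R\ge1$, with fixed $p,q>1$ and $A\ge1$.
\begin{enumerate}
\item[(i)] $\frac1p+\frac1q=1$, and every unit ball contains at most $c_dR^{p-1}+A$ points of $\Lambda\cap B_R$ and at most $c_dR^{q-1}+A$ points of $S\cap B_R$.
\item[(ii)] $d=1$, $\frac1p+\frac1q>1$, $|\Lambda\cap B_R|\le AR^p$ and $|S\cap B_R|\le AR^q$.
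\end{enumerate}
In each case there exists $\rho=\rho(d,p,q,A)$ such that two of these measures which agree on $B_\rho$ are equal.
\end{thm}

This applies, with suitable $p$ and $q$, to every crystalline measure whose support has boundedly many points per unit ball and whose spectrum grows polynomially. It also shows that the supports of such measures are very special sets.

\begin{cor}\label{cor: random}
Fix one of the classes in Theorem \ref{thm: main}(1) or Theorem \ref{thm: general}. Let $x_1,x_2,\ldots$ be random points of $\R^d$ such that $(x_1,\ldots,x_n)$ has an absolutely continuous distribution for every $n$. Then almost surely no non-zero measure in the class is supported in $\{x_1,x_2,\ldots\}$.
\end{cor}

For example, move the points of $\Z^d$ by independent, uniformly bounded, absolutely continuous random vectors. Almost surely the resulting set carries no non-zero crystalline measure with a spectrum of polynomial growth, wherever that spectrum is placed.

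\begin{rem}[Optimality]\label{rem: optimal}
Theorem \ref{thm: linear} fails for $c=2$. Indeed, by \cite{RV}, for each $j\in\N$ there is a crystalline measure with spectrum in $\{\pm\sqrt n\}$ whose atoms outside $\{\pm\sqrt n\}$ are exactly $\pm(j+\frac13)$.

For Theorem \ref{thm: general} we count dimensions, as in \cite{Kol,Meyer}. Let $R,T\in\N$. The $8R$-periodic measures on $\frac1{8T}\Z$ form a space of dimension $64RT$ and have spectrum in $\frac1{8R}\Z$. Asking that $\mu$ vanish on $[-R,R]$ and $\widehat\mu$ on $[-T,T]$ imposes $32RT+2$ conditions, so there is a non-zero solution. Take $T=\lceil R^{p-1}\rceil$, form the product with the counting measure of $\Z^{d-1}$, and let $R\to\infty$. This shows that (i) fails if $c_d$ is replaced by a large constant, and that (ii) fails for $\frac1p+\frac1q=1$ and large $A$.
\end{rem}

\begin{rem}[What is not proved]
We do not decide the case $c=1$. We also do not list the measures in the rigid range, and we do not know which of them come from Lee--Yang varieties. The measures $\mu_y$ have masses of both signs.
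\end{rem}

\subsection{Breakdown of Theorem \ref{thm: main}}
Part (1) follows from Theorem \ref{thm: linear}, applied to the difference of two measures. To prove the latter, we compare the size of $\mu$ in boxes $B_R\times B_T$ of position and frequency. If $\Lambda\cap B_R$ is sparse, high frequencies are controlled by lower ones. If $S\cap B_T$ is sparse, distant positions are controlled by nearer ones. Alternating the two statements leads back to a bounded box.

For part (2) we start from an approximately self-dual measure whose masses have size $|x|^{k-1}$, for a large integer $k$. A sampling inequality lets us correct the error by a combination of Dirac masses and their first derivatives. We then absorb each derivative by moving the corresponding atom. This fails at a sparse set of nodes, which we split into three.

\subsection{Summary and structure of the paper}
Section \ref{sec: rigid} contains the proofs of all rigidity statements. Section \ref{sec: LY} describes the Lee--Yang formula from which the construction starts, and Section \ref{sec: sampling} proves the sampling inequality on its nodes. Section \ref{sec: flexible} combines them to prove Theorem \ref{thm: main}(2). The appendix contains a multivariate version of Tur\'an's lemma, needed only for Theorem \ref{thm: general}(i).

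\section{Propagation of smallness and proofs of the rigidity statements}\label{sec: rigid}

Fix $0<\gamma<1$ and $0<\kappa<1$. Choose $\gamma<\gamma_1<\gamma_2<1$ and $1<\theta<2$ with $\kappa\theta^5<1$. Let $\chi$ be an even smooth function on $\R^d$ which equals $1$ on $B_1$, is supported in $B_\theta$, and satisfies
\[
|\hat\chi(\xi)|\le C\exp(-|\xi|^{\gamma_2}).
\]
Such functions exist, see \cite[\S1.3--1.4]{Hor}. Put $\chi_R(x)=\chi(x/R)$. For a crystalline measure $\mu$ and $R,T\ge1$, define the finite exponential sums
\[
v_R=(\chi_R\mu)^\wedge,\qquad u_T=(\chi_T\widehat\mu)^\vee,
\]
and the quantities
\[
M(R,T)=\max\Big(\sup_{B_T}|v_R|,\ \sup_{B_R}|u_T|\Big),\qquad
\cN=\cN(\mu)=\sup_{R,T\ge1}M(R,T)e^{-(RT)^{\gamma_1}}.
\]
As $\mu$ is tempered, $M$ grows polynomially and $\cN$ is finite. If $\cN=0$, then $\mu=0$. The first lemma says that $v_R$ and $u_T$ carry almost the same information about a box.

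\begin{lem}\label{lem: transfer}
There is a constant $C$, independent of $\mu$, such that for $R,T\ge1$,
\begin{align}
\sup_{B_T}|v_R|&\le CR^d\sup_{B_{\theta R}}|u_{\theta^2T}|+C\cN e^{-(RT)^{\gamma_1}},\label{eq: transfer1}\\
\sup_{B_R}|u_T|&\le CT^d\sup_{B_{\theta T}}|v_{\theta^2R}|+C\cN e^{-(RT)^{\gamma_1}}.\label{eq: transfer2}
\end{align}
\end{lem}
\begin{proof}
By symmetry it suffices to prove \eqref{eq: transfer1}. Let $|\xi|\le T$ and $f(x)=\chi_R(x)e^{-2\pi i\langle x,\xi\rangle}$. Put $T_j=2^j\theta^2T$ and $w_j=u_{T_{j+1}}-u_{T_j}$. Then
\[
v_R(\xi)=\mu(f)=\int fu_{T_0}+\sum_{j\ge0}\int fw_j,
\]
and the first integral gives the first term of \eqref{eq: transfer1}. The frequencies of $w_j$ lie outside $B_{T_j}$, so $\int fw_j=\int f_jw_j$, where $f_j=f-f*\check\chi_{T_j/\theta}$.

The Fourier transform of $f_j$ is supported in $|\eta|\ge T_j/\theta\ge\theta T$. There we have $|\eta+\xi|\ge(1-\theta^{-1})|\eta|$, while $\hat f(\eta)=R^d\hat\chi(R(\eta+\xi))$. Integrating gives $\sup|f_j|\le C\exp(-\varepsilon(RT_j)^{\gamma_2})$ for some fixed $\varepsilon>0$. For $|x|\ge2\theta R$ we also have $|f_j(x)|\le C\int_{|y|\ge|x|/2}|\check\chi_{T_j/\theta}(y)|\,dy$. Writing $R_x=\max(R,|x|)$ and decreasing $\varepsilon$, we obtain for all $x$
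\[
|f_j(x)|\le C\exp\big(-\varepsilon(R_xT_j)^{\gamma_2}\big),\qquad|w_j(x)|\le2\cN\exp\big((2R_xT_j)^{\gamma_1}\big).
\]
Since $\gamma_1<\gamma_2$, the product is at most $C\cN\exp(-2(R_xT_j)^{\gamma_1})$. Integrating over $x$ and summing over $j$ gives the second term of \eqref{eq: transfer1}.
\end{proof}

\begin{prop}\label{prop: criterion}
Let $\mu$ be a crystalline measure on $\R^d$. Assume that for all $R,T\ge1$ with $RT\ge\rho_0$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa T\ge1$ and $K(\Lambda\cap B_R;\kappa T,2T)\le\exp((RT)^\gamma)$;
\item[(b)] $\kappa R\ge1$ and $K(S\cap B_T;\kappa R,2R)\le\exp((RT)^\gamma)$.
\end{enumerate}
Then there are $\rho$ and $C$, which depend on $\mu$ only through $\rho_0$, such that
\begin{equation}\label{eq: stability}
\cN(\mu)\le C\sup\{|v_R(\xi)|\mid1\le R\le\rho/2,\ |\xi|\le\rho\}.
\end{equation}
In particular, $\mu=0$ if $\mu$ vanishes on $B_\rho$.
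\end{prop}
\begin{proof}
Let $RT\ge\rho_0$ and apply the assumption to $(\theta^3R,\theta^3T)$. By symmetry we may suppose that (a) holds. For $R'\in\{R,\theta^2R\}$, the frequencies of $v_{R'}$ come from $\Lambda\cap B_{\theta^3R}$. Hence
\[
\sup_{B_{\theta T}}|v_{R'}|\le e^{(\theta^6RT)^\gamma}M(R',\kappa\theta^3T)\le\cN\exp\big((\theta^6RT)^\gamma+(\kappa\theta^5RT)^{\gamma_1}\big).
\]
By \eqref{eq: transfer2}, $M(R,T)$ is at most $CT^d$ times the right-hand side. Recall that $\gamma<\gamma_1$ and $\kappa\theta^5<1$. So there is $\rho_1\ge1$ with $M(R,T)\le\frac12\cN e^{(RT)^{\gamma_1}}$ whenever $RT\ge\rho_1$. As $\cN$ is finite, it follows that
\[
\cN\le\sup_{1\le R,T\le\rho_1}M(R,T).
\]
It remains to eliminate $u_T$ from this bound. For a sufficiently large constant $\rho_2\ge\rho_1$, inequality \eqref{eq: transfer2} gives
\[
\sup_{B_{\rho_2}}|u_T|\le C\rho_1^d\sup_{B_{\theta\rho_1}}|v_{\theta^2\rho_2}|+\tfrac12\cN\qquad(1\le T\le\rho_1).
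\]
This proves \eqref{eq: stability} with $\rho=8\rho_2$. The last statement holds because $\chi_R$ is supported in $B_\rho$ for $R\le\rho/2$.
\end{proof}

To reach the exact constant we need to extrapolate from the shortest possible interval.

\begin{lem}\label{lem: lagrange}
Let $R\ge1$ and $D\in\N$. Suppose that $F\subset[-R,R]$ has at most $D$ points in each interval $[j,j+1)$, $j\in\Z$. Then, with an absolute constant $C$,
\[
K(F;D/2,T)\le\exp\big(C(D\log(2R)+T)\big)\qquad(T\ge D/2).
\]
\end{lem}
\begin{proof}
Choose an injective map $\lambda\mapsto\lambda'$ from $F$ to $\frac1D\Z$ with $|\lambda-\lambda'|\le1$. The function
\[
\Phi(z)=\sin(\pi Dz)\prod_{\lambda\in F}\frac{z-\lambda}{z-\lambda'}
\]
is entire of exponential type $\pi D$ and vanishes on $F$. If $z$ has distance at least $2$ from $[-R,R]$, then the logarithm of the modulus of the product is at most $\sum_\lambda2/|z-\lambda|\le CD\log(2R)$ in absolute value.

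Let $\Gamma$ be the boundary of the rectangle $|\Rea\zeta|\le\lceil R\rceil+2+\frac1{2D}$, $|\Ima\zeta|\le2$. On $\Gamma$ we have $|\sin(\pi D\zeta)|\ge1$. For $|\xi|\le T$ put
\[
g(z)=\frac1{2\pi i}\int_\Gamma\frac{e^{2\pi i\xi\zeta}}{\Phi(\zeta)}\,\frac{\Phi(\zeta)-\Phi(z)}{\zeta-z}\,d\zeta.
\]
This is an entire function of type at most $\pi D$, and $g(\lambda)=e^{2\pi i\xi\lambda}$ for $\lambda\in F$. Its $L^2$-norm on the line $\Ima z=3$ is at most $\exp(C(D\log(2R)+T))$. By the Paley--Wiener theorem, $g(z)=\int_{-D/2}^{D/2}h(\eta)e^{2\pi i\eta z}d\eta$, where $\|h\|_1$ satisfies a bound of the same form. Every $f(\eta)=\sum_{\lambda\in F}c_\lambda e^{2\pi i\lambda\eta}$ therefore satisfies $f(\xi)=\int_{-D/2}^{D/2}hf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: linear}]
We verify the assumption of Proposition \ref{prop: criterion} with $\gamma=\frac34$ and any $\kappa\in(\frac c2,1)$. Let $RT$ be large in terms of $c$, $\kappa$ and $A$. By symmetry we may assume $T\ge R$. The set $F=\Lambda\cap[-R,R]$ satisfies the hypothesis of Lemma \ref{lem: lagrange} with $D=\lceil c(R+1)+A\rceil$, and $\kappa T\ge\max(1,D/2)$.

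If $T\le R^2$, that lemma gives
\[
\log K(F;\kappa T,2T)\le C(R\log(2R)+T)\le C(RT)^{2/3}.
\]
If $T\ge R^2$, then \eqref{eq: turan} gives $\log K(F;\kappa T,2T)\le CR^2\le C(RT)^{2/3}$. In both cases (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
If $\mu,\mu'\in\cC(c,A)$, then $\mu-\mu'\in\cC(2c,2A)$ and $2c<2$. So the first claim follows from Theorem \ref{thm: linear}. The measure $\chi_\rho(\mu-\mu')$ has at most $N$ atoms, where $N$ depends only on $c$ and $A$. It vanishes if its first $N$ moments do, so we can take $\varphi_j=x^{j-1}\chi_\rho$.
\end{proof}

In higher dimensions we use the following substitute for Lemma \ref{lem: lagrange}. Its proof is in the appendix.

\begin{lem}\label{lem: local turan}
There is $C_1=C_1(d)\ge1$ with the following property. Let $R\ge1$, $m\in\N$ and $T\ge C_1m$. If $F\subset B_R$ has at most $m$ points in each unit ball, then
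\[
K(F;T,4T)\le(RT)^dC_1^m.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: general}]
We apply Proposition \ref{prop: criterion} with $\kappa=\frac12$ to the difference of the two measures. Let $RT$ be large. By symmetry we may assume $R^p\le T^q$, so that $T$ is large. Let $F$ be the part of the support of the difference that lies in $B_R$.

In case (i) we have $R^{p-1}\le T$. Take $c_d=1/(8C_1)$ and $m=\lceil2c_dR^{p-1}+2A\rceil$. Then $T/2\ge C_1m$ and $m\le C(RT)^{1/q}$. Lemma \ref{lem: local turan} gives (a) for any $\gamma>\max(\frac1p,\frac1q)$.

In case (ii) put $\gamma_0=(\frac1p+\frac1q)^{-1}<1$. Then $|F|\le2AR^p\le2A(RT)^{\gamma_0}$, and \eqref{eq: turan} gives (a) for any $\gamma>\gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: random}]
For $\mu$ in the class, let $P(\mu)$ list the positions and masses of its atoms in $B_\rho$. This is a vector of at most $N$ real numbers, for a fixed $N$. Split the class into countably many parts, on each of which the number of these atoms is constant and their masses are bounded. On each part, \eqref{eq: stability} gives $\cN(\mu-\mu')\le C|P(\mu)-P(\mu')|$.

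For fixed $R$, inequality \eqref{eq: turan} bounds the sum $v_R$ of $\mu-\mu'$ by $\cN(\mu-\mu')$ times a fixed polynomial. Hence $\mu(\varphi)$ is a Lipschitz function of $P(\mu)$ for every $\varphi\in C_c^\infty(\R^d)$.

The position of any atom of $\mu$ equals $\mu(x\varphi)/\mu(\varphi)$ for some $\varphi$ in a fixed countable family of bump functions. So the $n$-tuples of atoms of a common measure in the class lie in countably many locally Lipschitz images of subsets of $\R^N$. For $nd>N$ this is a null set in $\R^{nd}$. A non-zero crystalline measure has infinitely many atoms, and the claim follows.
\end{proof}

\section{Preliminaries on a Lee--Yang summation formula}\label{sec: LY}

From now on $d=1$. Fix $c_0>1$, and choose $a>0$ and $b=\sqrt2\,a$ with $ab=1/c_0$. We use the Lee--Yang polynomial $(1+z_1)(1-z_2)$ in the direction $(a,b)$. Kurasov and Sarnak \cite{KS} expand the logarithmic derivative of such a polynomial. We expand its reciprocal, which puts a mass of modulus one on every point of a lattice cone. Let
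\[
\lambda_{mn}=(m+\tfrac12)a+(n+\tfrac12)b,\qquad\Lambda_0=\{\lambda_{mn}\mid m,n\ge0\},
\]
\[
\omega_0=\sum_{m,n\ge0}(-1)^m(\delta_{\lambda_{mn}}+\delta_{-\lambda_{mn}}).
\]
We will use the bound $|m+\sqrt2n|\ge1/(C\max(1,\min(|m|,|n|)))$ for integers $(m,n)\ne(0,0)$, which follows from $|m^2-2n^2|\ge1$.

\begin{lem}\label{lem: nodes}\leavevmode
\begin{enumerate}
\item There is $\eta_0>0$ such that the intervals $I_\lambda=[\lambda-\frac{\eta_0}\lambda,\lambda+\frac{\eta_0}\lambda]$, $\lambda\in\Lambda_0$, are pairwise disjoint, have length less than $1$, and lie in $(0,\infty)$.
\item For $0<h\le1\le x$ we have $|\Lambda_0\cap[x,x+h)|=c_0xh+O(1+\sqrt{xh})$.
\item We have $\widehat{\omega_0}=\sum_{s\in S_0}r_s\delta_s$, where $S_0=\frac1a(\Z+\frac12)\cup\frac1b\Z$, the coefficients $r_s=r_{-s}$ are real, and $|r_s|\le C(1+|s|)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from the bound above.

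For (2), the points $(u,v)=((m+\frac12)a,\lambda_{mn})$ with $m,n\in\Z$ form a translate of the lattice $L=\{(ma,ma+nb)\}$, of covolume $1/c_0$. The condition $m,n\ge0$ means $0<u<v$. Up to an error $O(1)$, we are thus counting points in the rectangle $(0,x)\times[x,x+h)$. The map $(u,v)\mapsto(u/t,tv)$ with $t=\sqrt{x/h}\ge1$ turns this rectangle into a square of side $\sqrt{xh}$. A non-zero vector of $L$ has either $|uv|\ge1/C$, or $u=0$ and $|v|\ge b$. So the shortest non-zero vector of the image lattice has length bounded below independently of $t$. That lattice therefore has a fundamental domain of bounded diameter, which gives (2).

For (3), summing two geometric series shows that for $\Ima z>0$,
\[
G(z):=\sum_{m,n\ge0}(-1)^me^{2\pi i\lambda_{mn}z}=\frac{i}{4\cos(\pi az)\sin(\pi bz)}.
\]
The right-hand side is odd, and has simple poles exactly on $S_0$. Hence
\[
\widehat{\omega_0}=G(\xi+i0)+G(-\xi+i0)=G(\xi+i0)-G(\xi-i0)=-2\pi i\sum_{s\in S_0}(\operatorname{Res}_sG)\,\delta_s.
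\]
Up to sign, the coefficients are $1/(2b\cos(\pi j/\sqrt2))$ at $s=j/b$, and $1/(2a\sin(\pi\sqrt2(j+\frac12)))$ at $s=(j+\frac12)/a$. Both are $O(1+|j|)$.
\end{proof}

We make the masses large by multiplying $\omega_0$ with a power of $x$. This creates derivatives on the Fourier side, which we replace by finite differences.

\begin{lem}\label{lem: base}
Let $k\ge3$ be odd and $\omega=x^{k-1}\omega_0$. There is a real and even measure $\nu$, with boundedly many atoms per unit interval and polynomially bounded masses, such that
\[
|(\nu-\widehat\omega)(f)|\le C\|f^{(k)}\|_2\qquad\text{for all Schwartz functions }f.
\]
\end{lem}
\begin{proof}
Put $n=k-1$, which is even. Then $\widehat\omega(f)=(2\pi i)^{-n}\sum_sr_sf^{(n)}(s)$. With $h_s=(1+|s|)^{-6}$, define
\[
\nu(f)=(2\pi i)^{-n}\sum_{s\in S_0}r_s\,h_s^{-n}\sum_{j=0}^n(-1)^j\binom njf\big(s+(\tfrac n2-j)h_s\big).
\]
The difference quotient at $s$ is an average of $f^{(n)}$ over an interval of length $nh_s$ around $s$. It therefore differs from $f^{(n)}(s)$ by at most $(nh_s)^{1/2}\|f^{(k)}\|_2$. Finally, $\sum_s|r_s|h_s^{1/2}<\infty$.
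\end{proof}

\section{Sampling with derivatives}\label{sec: sampling}

For an integer $k\ge3$, let $H_k$ be the real Hilbert space obtained by completing the real Schwartz functions with $\hat f=-f$ in the norm
\[
\|f\|_{H_k}^2=\int(1+x^{2k})|f(x)|^2dx.
\]
Its elements are even, and satisfy $\|f^{(k)}\|_2=(2\pi)^k\|x^kf\|_2$. Consequently, point evaluations are uniformly bounded on $H_k$, and the inclusion $H_k\subset L^2$ is compact. For $f\in H_k$ and $\lambda\in\Lambda_0$, put
\[
F_\lambda(u)=f(\lambda+u/\lambda),\qquad G_\lambda(f)=\max_{|u|\le\eta_0}\big(|F_\lambda(u)|+|F_\lambda'(u)|+|F_\lambda''(u)|\big).
\]

\begin{prop}\label{prop: frame}
There exist an odd integer $k\ge3$ and finitely many points $x_1,\ldots,x_n\in\R$ such that the map $U\colon H_k\to\ell^2$,
\[
Uf=\Big(\big(\lambda^{k-\frac12}F_\lambda(0)\big)_{\lambda\in\Lambda_0},\ \big(\lambda^{k-\frac12}F'_\lambda(0)\big)_{\lambda\in\Lambda_0},\ \big(f(x_i)\big)_{i\le n}\Big),
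\]
is bounded and bounded below. Moreover,
\begin{equation}\label{eq: bessel}
\sum_{\lambda\in\Lambda_0}\lambda^{2k-1}G_\lambda(f)^2\le C\|f\|_{H_k}^2.
\end{equation}
\end{prop}

The scheme of the proof, in which a high moment absorbs the unsampled frequencies, is modelled on the frame bounds of \cite{KNS}. Where they use Wirtinger's inequality, we use Beurling's sampling theorem with derivatives. That theorem is known, see \cite{GRS}. We include the short argument because we need a uniform constant.

\begin{lem}\label{lem: beurling}
Let $0<c_2<c_3$ and $\delta,\ell>0$. There is a constant $C$ with the following property. Suppose that $X\subset\R$ is $\delta$-separated and has at least $c_3\ell$ points in every half-open interval of length $\ell$. Then
\[
\sup_\R|g|\le C\sup_X(|g|+|g'|)
\]
for every bounded function $g$ with spectrum in $[-c_2,c_2]$.
\end{lem}
\begin{proof}
Otherwise, after translating, there are sets $X_j$ and functions $g_j$ with $\sup|g_j|=1$, $|g_j(0)|\ge\frac12$ and $\sup_{X_j}(|g_j|+|g_j'|)\to0$. A subsequence converges locally uniformly to a non-zero entire function $g$ with $|g(z)|\le e^{2\pi c_2|\Ima z|}$, which has double zeros on a limit of the sets $X_j$. The number $n(r)$ of its zeros in $|z|\le r$ is thus at least $4c_3r-O(1)$. Jensen's formula gives $\int_0^rn(t)\,dt/t\le4c_2r+O(1)$, a contradiction.
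\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: frame}]
\textbf{Upper bound.} The Sobolev inequality on $[-\eta_0,\eta_0]$ gives
\[
G_\lambda(f)^2\le C\lambda\int_{I_\lambda}\big(|f|^2+\lambda^{-6}|f'''|^2\big).
\]
As the $I_\lambda$ are disjoint, the left-hand side of \eqref{eq: bessel} is at most $C(\|x^kf\|_2^2+\|x^{k-3}f'''\|_2^2)$. The standard inequality $\|x^{k-3}f'''\|_2\le C(\|f\|_2+\|x^kf\|_2+\|f^{(k)}\|_2)$, see \cite[\S25]{Shubin}, now proves \eqref{eq: bessel} for every $k\ge3$. In particular $U$ is bounded.

\textbf{Lower bound on one block.} Since $c_0>1$, we can choose
\[
1<\vartheta<c_1<c_2<c_3<c_0/\vartheta.
\]
For large $Y$ let $I=[Y,\vartheta Y]$ and $J=[Y/\vartheta,\vartheta^2Y]$. Let $X$ consist of $Y\cdot(\Lambda_0\cap J)$ together with the points of $\delta\Z$ at distance at least $\delta$ from $Y\cdot J$. By Lemma \ref{lem: nodes}, for a small fixed $\delta$ and a large fixed $\ell$, the set $X$ satisfies the hypothesis of Lemma \ref{lem: beurling} for all large $Y$.

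Put $g(u)=f(u/Y)$ and write $g=g_1+g_2$, where $\hat g_1$ is the restriction of $\hat g$ to $[-c_1,c_1]$. Fix a Schwartz function $\varphi$ with $\varphi(0)=1$ and spectrum in $[c_1-c_2,c_2-c_1]$. Following a device from \cite{OUbook}, we apply Lemma \ref{lem: beurling} to $u\mapsto g_1(u)\varphi(u-v)$ and get
\[
|g_1(v)|^2\le C\sum_{u\in X}\big(|g_1(u)|^2+|g_1'(u)|^2\big)\big(|\varphi(u-v)|^2+|\varphi'(u-v)|^2\big).
\]
Integrate over $v\in Y\cdot I$. The points of $X$ outside $Y\cdot J$ have distance at least $Y^2/C$ from $Y\cdot I$. Also, separation gives $\sum_X(|h|^2+|h'|^2)\le C(\|h\|_2^2+\|h''\|_2^2)$ for $h=g_1$ and $h=g_2$. Thus for every $N$,
\[
\int_{Y\cdot I}|g|^2\le C\sum_{X\cap Y\cdot J}\big(|g|^2+|g'|^2\big)+C\big(\|g_2\|_2^2+\|g_2''\|_2^2\big)+C_NY^{-N}\|g\|_2^2.
\]
In terms of $f$ this reads
\begin{equation}\label{eq: block}
\int_I|f|^2\le\frac CY\sum_{\Lambda_0\cap J}\Big(|f|^2+\frac{|f'|^2}{Y^2}\Big)+C\int_{|\xi|>c_1Y}\frac{\xi^4}{Y^4}|\hat f(\xi)|^2d\xi+C_NY^{-N}\|f\|_2^2.
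\end{equation}
The constants here do not depend on $k$.

\textbf{Summing the blocks.} Multiply \eqref{eq: block} by $(\vartheta Y)^{2k}$, take $N=2k+1$, and sum over all large $Y$ of the form $\vartheta^j$. The weight of $|\hat f(\xi)|^2$ in the result is at most
\[
C\vartheta^{2k}\xi^4\sum_{\vartheta^j<|\xi|/c_1}\vartheta^{j(2k-4)}\le C'(\vartheta/c_1)^{2k}\xi^{2k},
\]
with $C'$ independent of $k\ge3$. Fix an odd $k$ with $C'(\vartheta/c_1)^{2k}\le\frac14$. Let $U_0$ be the map $U$ without the evaluations at the $x_i$. Since $f$ is even and $|\hat f|=|f|$, we obtain
\[
\|x^kf\|_2^2\le C\|U_0f\|^2+\tfrac12\|x^kf\|_2^2+C\|f\|_2^2.
\]
Hence $\|f\|_{H_k}\le C(\|U_0f\|+\|f\|_2)$. By compactness of $H_k\subset L^2$, the operator $U_0$ has closed range and finite-dimensional kernel. Choose $x_1,\ldots,x_n$ so that no non-zero element of this kernel vanishes at all of them. Then $U$ is injective with closed range, so it is bounded below.
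\end{proof}

\section{Proof of Theorem \ref{thm: main}(2)}\label{sec: flexible}

Let $c>1$ and fix $1<c_0<c$. Take $k$, $x_1,\ldots,x_n$ and $U$ from Proposition \ref{prop: frame}, take $\omega$ and $\nu$ from Lemma \ref{lem: base}, and write $H=H_k$. The adjoint $U^*\colon\ell^2\to H^*$ is surjective, so it has a bounded linear right inverse $B$.

A real and even tempered distribution $\mu$ satisfies $\widehat\mu=\mu$ as soon as $\mu(f)=0$ for all Schwartz functions $f\in H$. To see this, take $f=\varphi-\hat\varphi$ with $\varphi$ real and even. For Schwartz functions $f\in H$ we have $\omega(f)=-\widehat\omega(f)$, so by Lemma \ref{lem: base},
\[
\ell_0(f):=\tfrac12(\omega+\nu)(f)=\tfrac12(\nu-\widehat\omega)(f)
\]
extends to an element of $H^*$. This is the error that we have to correct.

\textbf{Trading a derivative for a displacement.} Let $0<\eta\le\eta_0$, to be chosen below. For $s\in\R$ write $s=s_1+s_2$, where $s_1$ is the point of $[-\eta,\eta]$ nearest to $s$. For $\lambda\in\Lambda_0$ and $s,t\in\R$, define
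\[
m_\lambda(s,t)=(1+s_1)\,\delta_{\lambda+t_1/\lambda}+s_2\,\delta_\lambda+\frac{t_2}\eta\big(\delta_{\lambda+\eta/\lambda}-\delta_\lambda\big).
\]
This measure is supported in $I_\lambda$ and has at most three atoms. It has at most one if $|s|,|t|\le\eta$. With $F=F_\lambda$, we have
\[
m_\lambda(s,t)(f)=F(0)+sF(0)+tF'(0)+e_\lambda(s,t),
\]
where
\begin{align*}
e_\lambda(s,t)={}&\big(F(t_1)-F(0)-t_1F'(0)\big)+s_1\big(F(t_1)-F(0)\big)\\
&+t_2\Big(\frac{F(\eta)-F(0)}\eta-F'(0)\Big).
\end{align*}
The maps $s\mapsto s_1$, $t\mapsto t_1$ and $t\mapsto t_2$ are $1$-Lipschitz. So $e_\lambda(0,0)=0$, and for all real $s,t,\tilde s,\tilde t$,
\begin{equation}\label{eq: lipschitz}
|e_\lambda(s,t)-e_\lambda(\tilde s,\tilde t)|\le3\eta\,G_\lambda(f)\big(|s-\tilde s|+|t-\tilde t|\big).
\end{equation}

Let $w_\lambda=\pm\lambda^{k-1}$ be the mass of $\omega$ at $\lambda$. For $\tau=((\alpha_\lambda),(\beta_\lambda),(\zeta_i))\in\ell^2$, put
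\[
s_\lambda=\frac{\lambda^{k-\frac12}\alpha_\lambda}{w_\lambda},\qquad t_\lambda=\frac{\lambda^{k-\frac12}\beta_\lambda}{w_\lambda},\qquad
\sigma_\tau=\sum_{\lambda\in\Lambda_0}w_\lambda m_\lambda(s_\lambda,t_\lambda)+\sum_{i=1}^n\zeta_i\delta_{x_i}.
\]
The masses of $\sigma_\tau$ are polynomially bounded, uniformly for bounded $\tau$. For Schwartz functions $f\in H$ we have
\begin{equation}\label{eq: expansion}
\sigma_\tau(f)=\tfrac12\omega(f)+(U^*\tau)(f)+\cE(\tau)(f),\qquad\cE(\tau)(f):=\sum_\lambda w_\lambda e_\lambda(s_\lambda,t_\lambda).
\end{equation}
By \eqref{eq: lipschitz}, the Cauchy--Schwarz inequality and \eqref{eq: bessel}, the map $\cE\colon\ell^2\to H^*$ is Lipschitz with constant $C\eta$, where $C$ does not depend on $\eta$. We fix $\eta$ so small that $B\cE$ is $\frac12$-Lipschitz.

\textbf{The family.} For each $j\ge1$ choose $z_j\in(j,j+1)$ outside the intervals $I_\lambda$, the support of $\nu$, and the points $\pm x_i$. For a small $\varepsilon>0$ and $y\in[-1,1]^\N$, let
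\[
\pi_y=\varepsilon\sum_{j\ge1}2^{-j}y_j\delta_{z_j}.
\]
Then $y\mapsto\pi_y$ is continuous into $H^*$, and $\|\pi_y\|_{H^*}\le C\varepsilon$. By the contraction principle, the equation
\[
\tau=-B\big(\ell_0+\pi_y+\cE(\tau)\big)
\]
has a unique solution $\tau(y)\in\ell^2$. It depends continuously on $y$, and $\|\tau(y)-\tau(0)\|\le C\varepsilon$. Define
\[
\mu_y(\varphi)=(\sigma_{\tau(y)}+\pi_y)\big(\varphi(x)+\varphi(-x)\big)+\nu(\varphi).
\]
This is a real and even measure with locally finite support, and $|\mu_y|$ is tempered. By \eqref{eq: expansion}, every Schwartz function $f\in H$ satisfies
\[
\tfrac12\mu_y(f)=\big(\ell_0+\pi_y+U^*\tau(y)+\cE(\tau(y))\big)(f)=0.
\]
Hence $\widehat{\mu_y}=\mu_y$, and $\mu_y$ is an FQ. The map $y\mapsto\mu_y$ is continuous by dominated convergence. It is injective because $\mu_y(\{z_j\})=\varepsilon2^{-j}y_j$.

\textbf{Counting the atoms.} Call $\lambda$ \emph{split} if $|s_\lambda|>\eta$ or $|t_\lambda|>\eta$. Here the size of the masses $w_\lambda$ is essential: we have $|s_\lambda|=\sqrt\lambda\,|\alpha_\lambda|$ and $|t_\lambda|=\sqrt\lambda\,|\beta_\lambda|$, so a split node satisfies $\alpha_\lambda^2+\beta_\lambda^2>\eta^2/\lambda$. For $x\ge0$, the number of split nodes in $[x-1,x+2]$ is therefore at most
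\[
\frac{x+2}{\eta^2}\sum_{\lambda\ge x-1}\big(\alpha_\lambda(y)^2+\beta_\lambda(y)^2\big)\le\frac{x+2}{\eta^2}\Big(2\sum_{\lambda\ge x-1}\big(\alpha_\lambda(0)^2+\beta_\lambda(0)^2\big)+C\varepsilon^2\Big).
\]
The last sum tends to $0$ as $x\to\infty$ and does not involve $y$. Each split node adds at most two atoms. The measures $\nu$ and $\pi_y$ and the points $x_i$ add boundedly many atoms per unit interval. By Lemma \ref{lem: nodes}(2), the number of atoms of $\mu_y$ in $[x,x+1]$ is thus at most
\[
\big(c_0+C\varepsilon^2+o(1)\big)x+O(1),
\]
uniformly in $y$. Choose $\varepsilon$ with $c_0+C\varepsilon^2<c$. As $\mu_y$ is even and self-dual, there is a single $A$ such that $\mu_y\in\cC(c,A)$ for all $y$.

Finally, fix $\rho$. The restriction of $\mu_y$ to $[-\rho,\rho]$ depends only on finitely many coordinates of $(\tau(y),y)$, say $N$ of them, and these are continuous functions of $y$. By invariance of domain, no continuous map from a cube of dimension $N+1$ to $\R^N$ is injective. So two different parameters give the same restriction. \qed

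\section{Appendix}

\subsection{A cutoff function}
In this appendix all constants depend only on $d$. For $N\in\N$, let $\varphi$ be the convolution of the indicator function of $B_{3/4}$ with $N$ copies of the uniform probability measure on $[-h,h]^d$, where $h=1/(4\sqrt dN)$. Then $0\le\varphi\le1$, $\varphi=1$ on $B_{1/2}$, and $\varphi$ is supported in $B_1$. Placing each derivative on a different factor gives $\|\partial^\alpha\varphi\|_\infty\le(CN)^{|\alpha|}$ for $|\alpha|\le N$. Hence there is a constant $C_2$ such that
\begin{equation}\label{eq: cutoff}
\big|(x^\beta\varphi)^\wedge(\eta)\big|\le C\min\big(1,(C_2N/|\eta|)^N\big)\qquad(|\beta|\le d+1).
\end{equation}

\subsection{Proof of Lemma \ref{lem: local turan}}
Take $N=\lfloor T/(12C_2)\rfloor$. If $C_1$ is large, then $N\ge m+d+1$. We use the translation invariant and submultiplicative norm
\[
\|g\|_*=\int|\hat g(\eta)|(1+|\eta|/T)^md\eta.
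\]
Fix a smooth function $\psi$ which equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$. Write $\varphi=\varphi^\flat+\varphi^\sharp$, where the Fourier transform of $\varphi^\flat$ is $\psi(\eta/T)\hat\varphi(\eta)$. By \eqref{eq: cutoff}, for $|\beta|\le d+1$,
\begin{equation}\label{eq: norms}
\|x^\beta\varphi\|_*\le C2^mT^d,\qquad\|x^\beta\varphi^\sharp\|_*\le C2^m3^{-N}T^d.
\end{equation}

Let $\nu$ be a measure on $F$ and $M=\sup_{B_T}|\widehat\nu|$. Denote translation by $y$ with a subscript, and put
\[
Q=\sup_{y,\xi\in\R^d}\big|(\varphi_y\nu)^\wedge(\xi)\big|(1+|\xi|/T)^{-m}<\infty.
\]
Fourier inversion gives $|\nu(g\varphi_y)|\le Q\|g\|_*$.

Let $|\xi|\le T/2$. We split $(\varphi_y\nu)^\wedge(\xi)$ according to $\varphi=\varphi^\flat+\varphi^\sharp$. The first part involves only the values of $\widehat\nu$ on $B_T$, and is at most $CT^dM$. The second part is $\nu(g)$ with $g=\varphi_y^\sharp e^{-2\pi i\langle\cdot,\xi\rangle}$, and
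\[
|\nu(g)|=\|\varphi\|_2^{-2}\Big|\int\nu(g\varphi_z^2)\,dz\Big|\le CQ\int\|g\varphi_z\|_*\,dz.
\]
Expanding the powers of $z-y=(x-y)-(x-z)$ up to order $d+1$ and using \eqref{eq: norms}, we find
\[
\|g\varphi_z\|_*\le C8^m3^{-N}T^{2d}(1+|z-y|)^{-d-1}.
\]
The exponential sum $(\varphi_y\nu)^\wedge$ has at most $m$ terms. So \eqref{eq: turan} extends these bounds from $B_{T/2}$ to all $\xi$, and yields
\[
Q\le C^m\big(T^dM+3^{-N}T^{2d}Q\big).
\]
If $C_1$ is large, then $C^m3^{-N}T^{2d}\le\frac12$ for all $T\ge C_1m$. Hence $Q\le C^mT^dM$. Finally,
\[
\widehat\nu(\xi)\int\varphi=\int_{B_{R+1}}(\varphi_y\nu)^\wedge(\xi)\,dy,
\]
so $|\widehat\nu|\le C^m(RT)^dM$ on $B_{4T}$. Increasing $C_1$ once more proves the lemma. \qed

\end{document}
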